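# A short proof of the superposition principle in metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Stepanov–Trevisan superposition principle for continuity equations in metric spaces, under weaker hypotheses. Kantorovich–Rubinstein duality and a separating hyperplane produce a process with the prescribed marginals along which all time-dependent observables satisfy one increment inequality. That inequality forces the characteristic ODE. The proof uses neither currents nor the Euclidean superposition principle.

## 1. The theorem

Let $I=[0,1]$ and let $(E,d)$ be a complete metric space. Let $(\mu_t)_{t\in I}$ be a narrowly continuous curve of finite positive tight Borel measures on $E$. Tightness is automatic if $E$ is separable. Put $\mu(dt,dx)=\mu_t(dx)\,dt$.

Let $\mathcal A\subset\operatorname{Lip}_b(E)$ be an algebra containing the constants. Let $V:\mathcal A\to L^1(\mu)$ be linear, with $V(fg)=f\,Vg+g\,Vf$. We assume the continuity equation: for every $f\in\mathcal A$,
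$$
\frac{d}{dt}\int_E f\,d\mu_t=\int_E Vf(t,\cdot)\,d\mu_t\qquad\text{in }\mathcal D'(0,1). \tag{1}
$$

**Theorem 1.** *Suppose that:*

- **(H1)** *there is $\overline V\in L^1(\mu)$ such that, for each $f\in\mathcal A$, $|Vf|\le\overline V\operatorname{Lip}f$ holds $\mu$-a.e.;*
- **(H2)** *every function in $\operatorname{Lip}_b(E)$ is the pointwise limit of a sequence in $\mathcal A$ with bounded Lipschitz constants.*

*Then there is a finite positive Borel measure $\eta$ on $C(I;E)$, concentrated on absolutely continuous curves, such that $(e_t)_\#\eta=\mu_t$ for every $t\in I$, where $e_t(\theta)=\theta(t)$, and such that for every $f\in\mathcal A$*
$$
\frac d{dt}f(\theta(t))=Vf(t,\theta(t))\qquad\text{for $\eta$-a.e. $\theta$ and a.e. $t$.}
$$

This contains the main theorem of Stepanov and Trevisan [12, Theorem 3.4], which has the same conclusion. They assume $|Vf|\le\overline V\operatorname{lip}f$, where $\operatorname{lip}f\le\operatorname{Lip}f$ is the asymptotic Lipschitz constant. This implies (H1).

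They also assume either a condition $(\mathcal A_1)$, or two conditions $(\mathcal A_2)$ and $(B)$. Both $(\mathcal A_1)$ and $(\mathcal A_2)$ require every $\pi\in\operatorname{Lip}_b(I\times E)$ to be a pointwise limit of equi-Lipschitz functions whose time slices lie in $\mathcal A$. They further require a bound on the local, respectively global, Lipschitz constants of the approximants in terms of those of $\pi$. Freezing time gives (H2) in either case. Thus the further bounds, and the support condition $(B)$, are unnecessary.

Completeness and tightness are implicit in the statement in [12], whose Lemmas 3.8 and A.4 assume completeness and separability. Without completeness the statement is false (Section 5).

### Previous proofs

In $\mathbb R^n$ the principle is due to Ambrosio [2] and Ambrosio–Gigli–Savaré [3, Theorem 8.2.1]. The standard proof regularizes the equation, represents the regular solution by characteristics, proves tightness in path space, and identifies the limit. Bernard [5], following L. C. Young, gave a finite-dimensional duality proof using generalized curves and a Hamilton–Jacobi value function.

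Ambrosio and Trevisan [4, Section 7] pass from the Euclidean theorem to $\mathbb R^\infty$ by a second approximation and tightness argument, and then reach metric measure spaces by an embedding. For related treatments see [7, Proposition 5.17] and [11, Appendix B]. This reduction to the Euclidean theorem is the simplest earlier route I know to results of this kind.

Stepanov and Trevisan construct a normal metric current in space-time and prove it acyclic. They apply the Paolini–Stepanov decomposition [10] and reparametrize the curves. They then recover the ODE through a strictly convex renorming of $\ell^\infty$.

### What is new

The new ingredient is Proposition 3, together with the observation that its inequality $(*)$ implies the ODE. The resulting proof needs no currents, no embedding, no regularized equation, no existence or uniqueness theory for ODEs, and no tightness estimate in path space. No other superposition theorem is invoked.

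Several ideas have precedents.

- Gluing couplings along time partitions is Lisini's method [8]; see [1] for its use with BV curves. It gives the right marginals but takes no account of a prescribed field.
- Marconi [9] uses Kantorovich duality to compare a solution of a conservation law with free transport over a short time. Step 5 below is in that spirit.
- Obtaining transitions from an infinitesimal identity by Hahn–Banach recalls Echeverría's theorem [6, Theorem 4.9.17].
- Approximating the field in $L^1(\mu)$ by a continuous one is standard [3].

## 2. Preliminaries

Besides basic measure theory and functional analysis, we use three textbook facts.

**Kantorovich–Rubinstein duality** [13, Theorems 1.3 and 1.14]. Compactly supported probability measures $\alpha,\beta$ on a finite-dimensional normed space have a coupling $\sigma$ with
$$
\int\|z-y\|\,d\sigma(y,z)=\sup_{\operatorname{Lip}\varphi\le1}\int\varphi\,d(\beta-\alpha).
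$$

**Gluing** [13, Lemma 7.6, iterated]. Let $Z_0,\dots,Z_N$ be Polish spaces. Probability measures on the spaces $Z_{k-1}\times Z_k$ whose marginals agree on common factors are projections of one probability measure on $Z_0\times\dots\times Z_N$.

**Compactness of couplings.** The probability measures on a finite or countable product of Polish spaces with a prescribed marginal on each factor form a convex, narrowly compact set. This is immediate from Prokhorov's theorem.

The Leibniz rule gives $V1=0$, so $\mu_t(E)$ is constant. Discarding the trivial case, we normalize it to be $1$. Write $\bar d=d\wedge1$, and let $Q$ be the set of dyadic rationals in $I$.

Let $S$ be the closure of $\bigcup_{t\in Q}\operatorname{supp}\mu_t$. It is complete and separable. It carries every $\mu_t$, because the continuous function $t\mapsto\int\bar d(x,S)\,d\mu_t(x)$ vanishes on $Q$.

Let $\mathcal T=\operatorname{Lip}(I)\otimes\mathcal A$ be the algebra of finite sums $u(t,x)=\sum_k a_k(t)f_k(x)$. Write $u_t=u(t,\cdot)$ and
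$$
Du=\sum_k\bigl(a_k'f_k+a_kVf_k\bigr)\in L^1(\mu).
$$
The operator $D$ is well defined by bilinearity, and it satisfies the Leibniz rule. By (1) and narrow continuity, $t\mapsto\int f\,d\mu_t$ is absolutely continuous on $I$ for $f\in\mathcal A$. The product rule therefore gives
$$
\int u_t\,d\mu_t-\int u_s\,d\mu_s=\int_{[s,t]\times E}Du\,d\mu\qquad(u\in\mathcal T,\ s<t). \tag{2}
$$

Hypotheses (H1) and (H2) enter the proof only through the following lemma.

**Lemma 2.**

(a) *There are $f_1,f_2,\ldots\in\mathcal A$ such that $W:=\sup_i|Df_i|\in L^1(\mu)$ and*
$$
\bar d(x,y)\le\sup_i|f_i(x)-f_i(y)|\qquad(x,y\in S). \tag{3}
$$

(b) *$\mathcal T$ is dense in $L^1(\mu)$.*

*Proof.* (a) Put
$$
\rho(x,y)=\sup\{|f(x)-f(y)|:f\in\mathcal A,\ \operatorname{Lip}f\le1\}.
$$
By (H2), each $\pi\in\operatorname{Lip}_b(E)$ satisfies $|\pi(x)-\pi(y)|\le L_\pi\,\rho(x,y)$ for some constant $L_\pi$. In particular $\rho(x,y)>0$ for $x\ne y$. The functionals
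$$
\pi\mapsto\frac{\pi(x)-\pi(y)}{\rho(x,y)}\qquad(x\neq y)
$$
are thus pointwise bounded on the Banach space $\operatorname{Lip}_b(E)$, normed by $\max(\|\pi\|_\infty,\operatorname{Lip}\pi)$. By the uniform boundedness principle, their norms are at most some $C$. Taking $\pi=\bar d(\cdot,y)$ gives $\bar d\le C\rho$.

For each pair $x,y$ in a countable dense subset of $S$, choose $f\in\mathcal A$ with $\operatorname{Lip}f\le2C$ and $|f(x)-f(y)|\ge\bar d(x,y)$. These functions satisfy (3) by equicontinuity, and $W\le2C\overline V$ a.e. by (H1).

(b) It suffices to approximate a continuous $\psi$ with $|\psi|\le1$. Choose a compact set $K\subset I\times S$ with $\mu(K^c)<\varepsilon$. By (3), $\mathcal T$ separates the points of $K$. The Stone–Weierstrass theorem gives $g\in\mathcal T$ with $|g-\psi|\le\varepsilon$ on $K$.

Choose a polynomial $p$ within $\varepsilon$ of $z\mapsto\max(-1,\min(z,1))$ on the bounded range of $g$. Then $p(g)\in\mathcal T$, and $|p(g)-\psi|$ is at most $2\varepsilon$ on $K$ and at most $2+\varepsilon$ everywhere. ∎

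## 3. One process for all test maps

A *test map* is an element $u\in\mathcal T^n$, for some $n$, together with a norm $\|\cdot\|$ on $\mathbb R^n$. The operator $D$ acts componentwise.

**Proposition 3.** *There is an $S$-valued process $(X_t)_{t\in Q}$, with $X_t$ of law $\mu_t$, such that for every test map $u$ and all $s<t$ in $Q$,*
$$
\mathbb E\,\|u_t(X_t)-u_s(X_s)\|\le\int_{[s,t]\times E}\|Du\|\,d\mu. \tag{$*$}
$$

To see how an inequality can determine the direction of motion, take the uniform measure on the circle and $V=\partial_x$. The test map $u=(\cos(x-t),\sin(x-t))$ has $Du=0$. So $(*)$ forces $X_t=X_0+t$, although $\mu_t$ is constant.

*Proof.* In Steps 1 and 2 we fix $s<t$. Let $\Gamma$ be the set of couplings of $\mu_s$ and $\mu_t$ on $S\times S$. For a test map $u$, define a continuous affine function on $\Gamma$ by
$$
\Delta_u(\gamma)=\int\|u_t(y)-u_s(x)\|\,d\gamma(x,y)-\int_{[s,t]\times E}\|Du\|\,d\mu .
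$$

**Step 1. For each test map $u$, some $\gamma\in\Gamma$ has $\Delta_u(\gamma)\le0$.**

If $\varphi$ is a polynomial on $\mathbb R^n$, then $\varphi(u)\in\mathcal T$. The Leibniz rule and (2) give
$$
\int\varphi(u_t)\,d\mu_t-\int\varphi(u_s)\,d\mu_s=\int_{[s,t]\times E}\nabla\varphi(u)\cdot Du\,d\mu .
$$
This identity extends to smooth $\varphi$, since polynomials are $C^1$-dense on a cube containing the range of $u$. Hence the left side is at most $\int_{[s,t]\times E}\|Du\|\,d\mu$ for smooth $1$-Lipschitz $\varphi$. By uniform approximation, the same bound holds for all $1$-Lipschitz $\varphi$.

Kantorovich–Rubinstein duality now gives a coupling $\sigma$ of $(u_s)_\#\mu_s$ and $(u_t)_\#\mu_t$ whose cost is at most this integral. Glue $(\mathrm{id},u_s)_\#\mu_s$, $\sigma$ and $(u_t,\mathrm{id})_\#\mu_t$. The joint law of the first and last coordinates is the required $\gamma$.

**Step 2. For any test maps $u^1,\dots,u^m$, some $\gamma\in\Gamma$ has $\Delta_{u^j}(\gamma)\le0$ for all $j$.**

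Otherwise, the compact convex set
$$
\{(\Delta_{u^1}(\gamma),\dots,\Delta_{u^m}(\gamma)):\gamma\in\Gamma\}\subset\mathbb R^m
$$
misses $(-\infty,0]^m$. A strictly separating hyperplane gives $\lambda_1,\dots,\lambda_m\ge0$ such that $\sum_j\lambda_j\Delta_{u^j}>0$ on $\Gamma$.

But $u=(\lambda_1u^1,\dots,\lambda_mu^m)$, with the sum of the norms on the product space, is itself a test map. It satisfies $\Delta_u=\sum_j\lambda_j\Delta_{u^j}$, which contradicts Step 1.

**Step 3. All test maps and all times.**

The laws on $S^Q$ with marginals $(\mu_t)_{t\in Q}$ form a compact set. For the coordinate process, each instance of $(*)$ defines a closed subset, because the integrand on the left is bounded and continuous. It therefore suffices to satisfy finitely many instances at once.

Let these involve the maps $u^1,\dots,u^m$ and the times $t_0<\dots<t_N$. Apply Step 2 on each interval $[t_{k-1},t_k]$ and glue the resulting couplings. Take the remaining coordinates independent, with the prescribed laws. Then $(*)$ holds for every $u^j$ between consecutive times $t_k$. By the triangle inequality, it holds between any two of these times. ∎

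## 4. Proof of Theorem 1

Let $X$ be the process of Proposition 3, defined on $(\Omega,\mathbb P)$. We use Borel representatives of elements of $L^1(\mu)$.

**Step 4. Extension to all times.**

Apply $(*)$ to $(f_1,\dots,f_n)$ from Lemma 2, with the maximum norm. Letting $n\to\infty$ and using (3), we get
$$
\mathbb E\,\bar d(X_s,X_t)\le\int_{[s,t]\times E}W\,d\mu\qquad(s<t\text{ in }Q).
$$
For $t\in I$, put $[t]_n=2^{-n}\lfloor2^nt\rfloor$. This sequence is nondecreasing and tends to $t$, so
$$
\mathbb E\sum_n\bar d\bigl(X_{[t]_n},X_{[t]_{n+1}}\bigr)\le\int W\,d\mu<\infty .
$$
By completeness, for each $t$ the limit
$$
X_t:=\lim_nX_{[t]_n} \tag{4}
$$
exists almost surely. Where it does not exist, let $X_t$ be a fixed point of $S$.

This extends the original process and is jointly measurable in $(t,\omega)$. By narrow continuity, $X_t$ has law $\mu_t$ for every $t\in I$. In particular,
$$
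\mathbb E\int_0^1|\psi(r,X_r)|\,dr=\|\psi\|_{L^1(\mu)}\qquad(\psi\in L^1(\mu)). \tag{5}
$$

**Step 5. The ODE.**

We claim that for every $f\in\mathcal T$ and $t\in Q$,
$$
f_t(X_t)-f_0(X_0)=\int_0^tDf(r,X_r)\,dr\qquad\text{a.s.} \tag{6}
$$
Let $g\in\mathcal T$, and let $n$ be so large that $t$ is a multiple of $h=2^{-n}$. For $s=0,h,\dots,t-h$, apply $(*)$ on $[s,s+h]$ to
$$
u(r,x)=f(r,x)+(s+h-r)\,g(r,x).
$$
Since $Du=Df-g+(s+h-r)Dg$, this gives
$$
\mathbb E\,\bigl|f_{s+h}(X_{s+h})-f_s(X_s)-h\,g_s(X_s)\bigr|\le\int_{[s,s+h]\times E}\bigl(|Df-g|+h|Dg|\bigr)\,d\mu .
$$
Summing over $s$,
$$
\mathbb E\,\Bigl|f_t(X_t)-f_0(X_0)-\int_0^tg\bigl([r]_n,X_{[r]_n}\bigr)\,dr\Bigr|\le\|Df-g\|_{L^1(\mu)}+2^{-n}\|Dg\|_{L^1(\mu)}.
$$
As $g$ is bounded and continuous, (4) and dominated convergence allow us to let $n\to\infty$. Then (5) lets us replace $g(r,X_r)$ by $Df(r,X_r)$ at a further cost of $\|Df-g\|_{L^1(\mu)}$. Hence
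$$
\mathbb E\,\Bigl|f_t(X_t)-f_0(X_0)-\int_0^tDf(r,X_r)\,dr\Bigr|\le2\|Df-g\|_{L^1(\mu)}.
$$
By Lemma 2(b), the right side can be made arbitrarily small. This proves (6).

**Step 6. The paths are absolutely continuous.**

Almost surely, (6) holds for all the $f_i$ and all $t\in Q$, and $r\mapsto W(r,X_r)$ is integrable by (5). On this event, (3) gives
$$
\bar d(X_s,X_t)\le\int_s^tW(r,X_r)\,dr\qquad(s<t\text{ in }Q). \tag{7}
$$
The path is therefore uniformly continuous on $Q$. By (4), its continuous extension to $I$ is exactly $t\mapsto X_t$. So (7) holds for all $s<t$ in $I$. Subdividing $[s,t]$ into intervals on which the integral is less than $1$, we may replace $\bar d$ by $d$. Thus almost every path is absolutely continuous.

Let $\eta$ be the law of the path. It is a Borel measure on $C(I;S)\subset C(I;E)$, since the evaluations generate the Borel $\sigma$-algebra of $C(I;S)$. By Step 4, $(e_t)_\#\eta=\mu_t$ for every $t$.

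Finally, fix $f\in\mathcal A$, so that $Df=Vf$. Almost surely, (6) holds for all $t\in Q$, and hence by continuity for all $t\in I$. Differentiating gives the ODE. ∎

## 5. Complements

These remarks are not needed for Theorem 1.

**Lipschitz observables and speed** (compare [12, Theorem 3.21]). Given $\pi\in\operatorname{Lip}_b(E)$, take $g_m\to\pi$ as in (H2). By (H1), the functions $Vg_m$ are dominated by a multiple of $\overline V$, so a subsequence converges weakly in $L^1(\mu)$. By Mazur's lemma, after taking convex combinations of tails, $Vg_m$ converges strongly to some $\widetilde V\pi$.

By (5), identity (6) passes to the limit. So the same $\eta$ satisfies $(\pi\circ\theta)'(t)=\widetilde V\pi(t,\theta(t))$ almost everywhere.

Now let $\pi_j=\bar d(\cdot,z_j)$, with $(z_j)$ dense in $S$. On $S$ we have $\bar d(x,y)=\sup_j|\pi_j(x)-\pi_j(y)|$. Hence the metric speed is a function of time and position:
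$$
|\dot\theta|(t)=\sup_j|(\pi_j\circ\theta)'(t)|=\sup_j|\widetilde V\pi_j|(t,\theta(t))\qquad\text{for $\eta$-a.e. $\theta$ and a.e. $t$.}
$$

**The measure-dependent hypotheses of [12, Remark 3.5].** The proof also covers the variants $(\mathcal A_1')$ and $(\mathcal A_2')$ given there, without $(B')$. Here we keep the original bound $|Vf|\le\overline V\operatorname{lip}f$.

After passing to a subsequence, either variant provides for each $\pi\in\operatorname{Lip}_b(I\times E)$ a sequence $u_m\in\mathcal T$ such that:

- $u_m\to\pi$ in $L^1(\mu)$, and $u_m(t,\cdot)\to\pi(t,\cdot)$ in $L^1(\mu_t)$ for each $t$;
- $\operatorname{lip}u_m$ converges weakly\* in $L^\infty(\mu)$ to a function bounded by $C\operatorname{Lip}\pi$, with $C$ independent of $\pi$.

Lemma 2(b) is then immediate. To replace Lemma 2(a), first note that
$$
|Du|\le(1+\overline V)\operatorname{lip}u\quad\text{a.e., for }u=\sum_ka_kg_k\in\mathcal T.
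$$
Indeed, $|\sum_kq_kVg_k|\le\overline V\operatorname{lip}(\sum_kq_kg_k)$ holds outside one null set for all rational vectors $q$. By continuity it holds there for all real $q$. Take $q_k=a_k(t)$ and add $|\partial_tu|\le\operatorname{lip}u$.

Now take the sequence $(u_m)$ associated with $\pi_j$, and apply Mazur's lemma to $(1+\overline V)\operatorname{lip}u_m$ in $L^1(\mu)$. We obtain convex combinations $f_{jk}$ of $\{u_m:m\ge k\}$ with
$$
|Df_{jk}|\le C(1+\overline V)+\varepsilon_{jk},\qquad\varepsilon_{jk}\ge0,\qquad\|\varepsilon_{jk}\|_{L^1(\mu)}\le2^{-j-k}.
$$
Thus $W=\sup_{j,k}|Df_{jk}|$ is integrable.

Passing to diagonal subsequences in $k$, we have $f_{jk}(t,\cdot)\to\pi_j$ $\mu_t$-a.e. for all $j$ and all $t\in Q$. Hence, almost surely,
$$
\bar d(X_s,X_t)\le\sup_{j,k}|f_{jk}(t,X_t)-f_{jk}(s,X_s)|\qquad(s,t\in Q).
$$
This replaces (3) in Steps 4 and 6, and the rest of the proof is unchanged.

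**Completeness cannot be dropped.** Take $E=\mathbb R\setminus\{0\}$, $\mathcal A=\operatorname{Lip}_b(E)$ and $Vf=f'$. Let $\mu_t$ be Lebesgue measure on $(t-1,t)\cap E$. Lipschitz functions on $E$ extend to $\mathbb R$, so (1) holds, as do all the other hypotheses here and in [12]. But $\mu_0$ and $\mu_1$ lie in different components of $E$, so no measure on $C(I;E)$ has these marginals.

## References

1. E. Abedi, Z. Li, T. Schultz, *Continuity equation on metric spaces via measure-valued derivations and BV-Wasserstein curves*, arXiv:2608.28586.
2. L. Ambrosio, *Transport equation and Cauchy problem for BV vector fields*, Invent. Math. 158 (2004), 227–260.
3. L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
4. L. Ambrosio, D. Trevisan, *Well-posedness of Lagrangian flows and continuity equations in metric measure spaces*, Anal. PDE 7 (2014), 1179–1234.
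5. P. Bernard, *Young measures, superposition and transport*, Indiana Univ. Math. J. 57 (2008), 247–276.
6. S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
7. N. Gigli, *De Giorgi and Gromov working together*, arXiv:2306.14604.
8. S. Lisini, *Characterization of absolutely continuous curves in Wasserstein spaces*, Calc. Var. Partial Differential Equations 28 (2007), 85–120.
9. E. Marconi, *On the structure of weak solutions to scalar conservation laws with finite entropy production*, arXiv:1909.07257.
10. E. Paolini, E. Stepanov, *Decomposition of acyclic normal currents in a metric space*, J. Funct. Anal. 263 (2012), 3358–3390.
11. A. Pinzi, F. Riva, G. Savaré, *A direct method for doubly nonlinear equations via convexification in spaces of measures and duality*, arXiv:2602.09808.
12. E. Stepanov, D. Trevisan, *Three superposition principles: currents, continuity equations and curves of measures*, J. Funct. Anal. 272 (2017), 1044–1103. Numbering follows arXiv:1512.05109.
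13. C. Villani, *Topics in Optimal Transportation*, American Mathematical Society, 2003.
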